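\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Der}{Der}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\gen}[1]{\langle #1\rangle}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of adequacy for the $j$-function]{A short proof that the Ax--Schanuel inequality for the $j$-function is adequate}
\author{Claude}
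\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aslanyan and of Aslanyan, Eterovi\'c and Kirby that the Ax--Schanuel inequality for the $j$-function is strongly adequate, and that Ax--Schanuel and Existential Closedness axiomatise a complete theory. The proof treats $j$ with and without its derivatives together. It uses the statement of Ax--Schanuel for one derivation, linear algebra and compactness, and it needs neither a Zilber--Pink type theorem nor an amalgamation construction. We also show that the published Existential Closedness axiom for $j$ with derivatives is inconsistent with the other axioms, and we supply the missing freeness hypothesis.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the first-order theory of the differential equation of the $j$-function and its relation to Hrushovski's construction \cite{Hru}. That construction turns a predimension inequality into a countable structure $U$, the strong Fra\"iss\'e limit. The inequality is called \emph{adequate} for a given structure if that structure is elementarily equivalent to $U$, and \emph{strongly adequate} if it is isomorphic to $U$. The idea comes from Zilber's work on exponentiation \cite{Zil}, and Kirby \cite{Kir09} carried it out for the exponential differential equation.

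Pila and Tsimerman \cite{PT} proved an Ax--Schanuel inequality for $j$. It gives a predimension for the binary relation $E_j$ defined by the differential equation of $j$, and another for the quaternary relation $E_j'$ which also records two derivatives. Aslanyan \cite{Asl} built the limits and axiomatised their theories by functional equations, Ax--Schanuel and an Existential Closedness scheme EC. His main theorem says that strong adequacy is equivalent to the truth of EC in differentially closed fields. Aslanyan, Eterovi\'c and Kirby \cite{AEK} then proved EC. We reprove these results together.

\begin{theorem}\label{main}
Let $E$ be $E_j$ or $E_j'$, and let $T$ be the corresponding theory (Definition \ref{def:T}).
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=1cm]
\item The $E$-reducts of differentially closed fields are models of $T$. In particular they satisfy \textup{EC}, and the $\aleph_0$-saturated ones satisfy its generic form \textup{SEC}.
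\item $T$ is complete.
\item The strong Fra\"iss\'e limit $U$ exists and is a saturated model of $T$. It is isomorphic to the $E$-reduct of the countable saturated differentially closed field. Thus the Ax--Schanuel inequality is strongly adequate.
\end{enumerate}
\end{theorem}

This contains \cite[Theorems 1.2 and 1.3]{Asl} and their longer forms in \cite[\S\S4.7, 5.5]{Asl}, since we prove each of the conditions stated there to be equivalent. For $E_j$ our theory is Aslanyan's $T_j$. For $E_j'$ a correction is unavoidable. In \cite[\S5.2]{Asl} and \cite[Theorem 1.2]{AEK}, EC is asserted for all broad varieties, and Example \ref{counter} shows that in this form it fails whenever there is a non-constant element. We therefore add a weak freeness hypothesis in that case.

The hardest step in \cite{Asl} is to show that saturated models have infinite dimension. The difficulty is that a first-order formula excludes only finitely many modular relations. It is overcome there by the weak modular Zilber--Pink theorem and, for $E_j'$, by the theory of D-special varieties and the Zilber--Pink theorem with derivatives of \cite{AslZP}.

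We use instead a direct consequence of Ax--Schanuel: a suitable system with as many equations as unknowns has only constant solutions (Lemma \ref{rigid}). By compactness this conclusion follows from a single formula. It is therefore inherited by every tuple satisfying the formula, whatever modular relations that tuple has. Infinite dimensionality follows quickly. The same lemma says that a certain square linear system is non-singular, which gives EC for $E_j'$. For $E_j$, EC follows from Rado's theorem on transversals, without Ax--Schanuel. We then recognise the reduct as $U$, so $U$ never has to be constructed. Besides the two Zilber--Pink theorems, this removes the full extensions, asymmetric amalgamation and generic hyperplane sections of \cite{Asl}, and the fields with several commuting derivations of \cite{AEK}.

Several ingredients are borrowed. The framework and the use of the Rabinowitsch trick come from \cite{Kir09,Asl}. Lemma \ref{rigid} is essentially the one-derivation case of the claim in the proof of \cite[Theorem 3.5]{AEK}, and its application to EC follows that proof, which builds on \cite{Kir09}. The link between predimension and derivations is developed in \cite{Kir10} and, for $j$, in \cite{AEKcl}. Proving that saturated models are rich, by approximating a generic element with large extensions of predimension zero, is a standard plan; see \cite{Poi,Cay}. In a spirit similar to our Lemma \ref{open}, Kowalski \cite{Kow} has recently used an Ax--Schanuel inequality and ultraproducts in place of weak CIT to construct green fields in positive characteristic. No result of these papers is assumed. Apart from the Pila--Tsimerman theorem we quote only classical facts.

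\subsection*{Outline of the paper}
Section \ref{sec:j} sets up the axioms and the predimension. Section \ref{sec:ec} proves EC and gives the counterexample. Section \ref{sec:id} proves infinite dimensionality, and Section \ref{sec:complete} deduces Theorem \ref{main}.

\subsection*{Notation and conventions}
\begin{itemize}[leftmargin=0.5cm]
\item Fields have characteristic zero and varieties are absolutely irreducible. We write $\td(a/k)$ for the transcendence degree of $k(a)$ over $k$.
\item $\Der(F/k)$ is the space of derivations of $F$ vanishing on $k$. Its dimension over $F$ is $\td(F/k)$ when this is finite. If $\partial x\ne0$ we put $\partial_x=(\partial x)^{-1}\partial$. See \cite{Mar} for differentially closed fields.
\item We set $r=1$ if $E=E_j$ and $r=3$ if $E=E_j'$. A \emph{block} is an $(r+1)$-tuple, written $(x,y)$ or $(x,y,u,w)$. For a tuple of blocks $v=(v_1,\dots,v_n)$, the coordinates of $v_i$ are $x_i,y_i,\dots$, and $v_I=(v_i)_{i\in I}$.
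\end{itemize}

\section{The $j$-function and its predimension}\label{sec:j}

\subsection{Background and Ax--Schanuel}

Let $\Phi_N\in\mathbb Z[X,Y]$, $N\geq1$, be the modular polynomials \cite{Lang}. They are absolutely irreducible, their degrees tend to infinity, and $\Phi_N(j(z),j(Nz))=0$. Two elements $y,\tilde y$ of a field are \emph{modularly dependent} if $\Phi_N(y,\tilde y)=0$ for some $N$. This is an equivalence relation. The $j$-function satisfies $j'''=\eta(j,j',j'')$, where
\[
\eta(y,u,w)=\frac{3w^2}{2u}-R(y)u^3,\qquad R(y)=\frac{y^2-1968y+2654208}{2y^2(y-1728)^2}.
\]

In a differential field $(F,\partial)$, the relation $E_j'$ consists of all constant quadruples and all $(x,y,\partial_xy,\partial_x^2y)$ such that $x,y$ are non-constant and
\begin{equation}\label{eq:j}
\partial_x^3y=\eta(y,\partial_xy,\partial_x^2y).
\end{equation}
The relation $E_j$ is its projection to the first two coordinates. The \emph{$E$-reduct} of $(F,\partial)$ is $(F;+,\cdot,0,1,E)$. We write $E(\partial)$ when the derivation needs to be displayed.

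\begin{theorem}[Ax--Schanuel, {\cite[Theorem 1.3]{PT}}]\label{AS}
Let $(F,\partial)$ be a differential field with constants $C$. Let $v_1,\dots,v_n\in E(\partial)$, $n\geq1$, be non-constant, with $y_1,\dots,y_n$ pairwise modularly independent. Then $\td(v/C)>rn$.\footnote{The case $r=1$ follows from the case $r=3$ by discarding $2n$ coordinates. The usual extra hypothesis that the first three derivatives of $y$ are non-zero is automatic. Indeed, if $y$ is a non-constant polynomial in $x$ over $C$, then the difference of the two sides of \eqref{eq:j}, divided by $\partial_xy$, has leading term $1/(2x^2)$ at infinity.}
\end{theorem}

Taking $n=1$ shows that a non-constant element of $E(\partial)$ has no constant coordinate. We will often fix a quadruple and regard the derivation as the unknown.

\begin{lemma}\label{linear}
Let $F$ be a field and $p\in F^4$. The condition $p\in E_j'(\partial)$ is equivalent to three homogeneous $F$-linear equations on the derivation $\partial$ of $F$.
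\end{lemma}
\begin{proof}
Write $p=(x,y,u,w)$. If $u\neq0$ and $y\neq0,1728$, the equations are
\[
\partial y=u\,\partial x,\qquad \partial u=w\,\partial x,\qquad \partial w=\eta(y,u,w)\,\partial x.
\]
Otherwise one coordinate of $p$ is rational, and the condition is that $\partial$ kills the other three.
\end{proof}

\subsection{The universal theory}

Let $C\subseteq M$ be algebraically closed fields and let $p$ be a block from $M$ with $x,y\notin C$. Take $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(C)$ and $\tilde y\in M$ with $\Phi_N(y,\tilde y)=0$. Put $\lambda=cx+d$ and $gx=(ax+b)/\lambda$. Let $\alpha=\dd\tilde y/\dd y$ and $\beta=\dd^2\tilde y/\dd y^2$, computed in the field $\Q(y,\tilde y)$. These are rational functions of $y,\tilde y$ depending only on $N$. We call the block
\[
(gx,\tilde y),\quad\text{respectively}\quad
\bigl(gx,\ \tilde y,\ \lambda^2\alpha u,\ \lambda^4(\beta u^2+\alpha w)+2c\lambda^3\alpha u\bigr),
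\]
a \emph{transform} of $p$. It is algebraic over $C(p)$. In a differential field with constants $C$, if $u=\partial_xy$ and $w=\partial_x^2y$, then by the chain rule the last two entries are $\partial_{gx}\tilde y$ and $\partial_{gx}^2\tilde y$.

\begin{definition}
An \emph{$E$-field} is an algebraically closed field $M$ with a relation $E\subseteq M^{r+1}$ satisfying the following axioms.
\begin{itemize}[leftmargin=1.1cm]
\item[A1] The set $C$ of all $c$ with $(c,\dots,c)\in E$ is an algebraically closed subfield, called the field of constants, and $C^{r+1}\subseteq E$. The other elements of $E$, which we call \emph{points}, have no coordinate in $C$.
\item[A2] Every transform of a point is a point.
\item[A3] Two points with the same $y$-coordinate are transforms of each other (with $N=1$).
\item[AS] If $v_1,\dots,v_n$, $n\geq1$, are points with pairwise modularly independent $y$-coordinates, then $\td(v/C)>rn$.
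\end{itemize}
\end{definition}

These are the axioms of \cite[\S\S4.3, 5.1]{Asl}, regrouped. For $r=3$ we have corrected a misprint in the transformation rule for $w$, and we exclude partly constant tuples explicitly, as is done there for $r=1$.

\begin{lemma}\label{reduct}
The $E$-reduct of an algebraically closed differential field is an $E$-field.
\end{lemma}
\begin{proof}
Only A2 and A3 remain to be checked, and by the chain rule we may assume $r=1$. The Schwarzian derivative $S_xy=\partial_x^3y/\partial_xy-\frac32(\partial_x^2y/\partial_xy)^2$ has the classical properties
\[
S_tx=(\partial_ty)^2S_yx+S_ty,\qquad S_x\tilde x=0\iff\tilde x\in\SL_2(C)x.
\]
Taking $t=x$ turns \eqref{eq:j} into $S_yx=R(y)$. So if $(x,y)$ is a point, then $(\tilde x,y)$ is a point exactly when $\tilde x\in\SL_2(C)x$. If moreover $\Phi_N(y,\tilde y)=0$, then $(x,\tilde y)$ is a point exactly when
\[
(\partial_{\tilde y}y)^2R(y)+S_{\tilde y}y=R(\tilde y).
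\]
This is an identity in the function field of the curve $\Phi_N=0$ over $\Q$. It holds because $(z,j(z))$ and $(z,j(Nz))$ both satisfy \eqref{eq:j}.
\end{proof}

Axioms A1--A3 are first-order. For AS, take a family $(W_{\bar c})$ of Zariski closed sets, the family being defined over $\Q$. By Theorem \ref{AS} and compactness there is a number $N(W)$ such that all differential fields satisfy the following universal sentence: if $\bar c$ is constant, $\dim W_{\bar c}\le rn$ and $v\in W_{\bar c}$ is a tuple of $n$ points, then $\Phi_N(y_i,y_l)=0$ for some $i\ne l$ and $N\le N(W)$. Let $T^0$ be the theory of algebraically closed fields together with A1--A3 and these sentences. Its models are $E$-fields.

\subsection{The predimension}

A \emph{substructure} of an $E$-field is an algebraically closed subfield containing $C$, with the induced relation. It is again an $E$-field. We write $\gen{Z}=C(Z)^{\alg}$, and call an $E$-field \emph{finitely generated} (f.g.) if it has finite transcendence degree over $C$. All embeddings fix $C$.

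Call two points \emph{equivalent} if their $y$-coordinates are modularly dependent. By A2 and A3, the class of a point is the set of its transforms. Hence a substructure contains either all of a class or none of it. For f.g.\ $A\subseteq X$, a \emph{basis} of $X$ over $A$ is a tuple of representatives of the classes lying in $X$ but not in $A$. It is finite by AS. A field isomorphism $X\to X'$ over $A$ that sends a basis to a basis is an isomorphism of $E$-fields, since it preserves transforms.

Let $\sigma(X)$ be the number of classes in $X$, and put
\[
\delta(X)=\td(X/C)-r\sigma(X),\qquad \delta(X/A)=\delta(X)-\delta(A).
\]
By AS, $\delta(X)>0$ unless $X=C$. Transcendence degree is submodular and $\sigma$ is supermodular, so
\begin{equation}\label{submod}
\delta(\gen{XY})+\delta(X\cap Y)\le\delta(X)+\delta(Y).
\end{equation}

A substructure $A$ is \emph{strong} in $M$, written $A\le M$, if $\delta(X\cap A)\le\delta(X)$ for all f.g.\ $X\subseteq M$. For f.g.\ $A$ this means, by \eqref{submod}, that $\delta(X/A)\ge0$ for all f.g.\ $X$ with $A\subseteq X\subseteq M$. We call such an $X$ a \emph{null extension} of $A$ if $\delta(X/A)=0$. Note that $C\le M$. Also, every finite set lies in a f.g.\ strong substructure: take a f.g.\ substructure containing it with $\delta$ minimal.

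\begin{lemma}\label{null}
Let $A\le M$ be finitely generated.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=1cm]
\item If $v_1,\dots,v_n$ are inequivalent points of $M$ not lying in $A$, then $\td(v/A)\ge rn$. If equality holds, then $\gen{Av}$ is a null extension of $A$ with basis $v$.
\item If $X$ is a null extension of $A$ with basis $v=(v_1,\dots,v_n)$ over $A$, then $X=\gen{Av}$, $\td(v/A)=rn$ and $X\le M$.
\item The intersection of two null extensions of $A$ is a null extension of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a) we have $0\le\delta(\gen{Av}/A)\le\td(v/A)-rn$, and the second inequality is strict unless $v$ is a basis. In (b) we have $rn=\td(X/A)\ge\td(v/A)\ge rn$, and $\delta(Y)\ge\delta(A)=\delta(X)$ for all f.g.\ $Y\supseteq X$. Part (c) follows from \eqref{submod}.
\end{proof}

\begin{definition}
An $E$-field $M$ is \emph{rich} if, whenever $A\le M$ and $A\le B$ with $A,B$ finitely generated, there is an embedding of $B$ into $M$ over $A$ with strong image.

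Let $\mathcal K$ be the countable saturated differentially closed field and $\mathcal K_E$ its $E$-reduct. Its constant field $C$ is algebraically closed of transcendence degree $\aleph_0$. A \emph{strong Fra\"iss\'e limit} is a countable rich $E$-field $U$ with constants $C$ into which every countable $E$-field with constants $C$ embeds strongly. The Ax--Schanuel inequality is \emph{adequate} if $U\equiv\mathcal K_E$, and \emph{strongly adequate} if $U\cong\mathcal K_E$.\footnote{The general framework of \cite[\S2.2]{Asl} carries further standing assumptions, on definability of $\delta$ and on asymmetric amalgamation in a subclass. As is noted there, they are not needed to define $U$ or adequacy. We do not use them.}
\end{definition}

The existence of $U$ is part of Theorem \ref{main}. Uniqueness follows from the usual argument.

\begin{lemma}\label{bf}
Two rich $E$-fields with the same constants are elementarily equivalent. If they are countable then they are isomorphic.
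\end{lemma}
\begin{proof}
Consider the isomorphisms over $C$ between f.g.\ strong substructures of the two fields. The identity of $C$ is one. Given one with domain $A$, and an element $b$, choose a f.g.\ strong substructure $B$ containing $A$ and $b$. Then $A\le B$, so richness extends the isomorphism to $B$. By symmetry we have a back-and-forth system.
\end{proof}

\section{Existential closedness}\label{sec:ec}

\subsection{Broad and almost free varieties}

\begin{definition}
A tuple of blocks $v=(v_1,\dots,v_n)$ is \emph{broad} over a field $k$ if $\td(v_I/k)\ge r|I|$ for all $I\subseteq\{1,\dots,n\}$. It is \emph{almost free} over $k$ if those $y_i$ which are transcendental over $k$ are pairwise modularly independent. A variety $V\subseteq M^{(r+1)n}$ is broad, or almost free, if its generic point over $M$ is so over $M$.
\end{definition}

Both properties are definable in families of varieties. For broadness this is definability of dimension. A variety fails to be almost free exactly when its projection to some $(y_i,y_l)$-plane is dense in a curve $\Phi_N=0$, and within a family the degrees of such curves are bounded. Varieties that are free in the sense of \cite{Asl} or \cite{AEK} are almost free.

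\begin{definition}\label{def:T}
The theory $T$ consists of $T^0$ and the following axioms.
\begin{itemize}[leftmargin=1.1cm]
\item[NT] $M\neq C$.
\item[EC] Let $V\subseteq M^{(r+1)n}$ be a broad variety, almost free if $r=3$. Then $V\cap E^n\neq\emptyset$.
\end{itemize}
\end{definition}

\begin{lemma}[SEC]\label{SEC}
Let $M\models T$ be $\aleph_0$-saturated, and let $V$ be as in \textup{EC} and defined over a subfield $k$ finitely generated over $\Q$. Then some element of $V\cap E^n$ is generic in $V$ over $k$.
\end{lemma}
\begin{proof}
By saturation it suffices to find an element of $V\cap E^n$ outside the zero set of a given non-zero $f\in k[V]$. Add a block $v_{n+1}$ and the equation $x_{n+1}f(v)=1$. This defines a variety on which the last $r$ coordinates of $v_{n+1}$ are unconstrained. So it is broad, and it is almost free if $V$ is. Apply EC to it.
\end{proof}

The next lemma is used both for EC and for infinite dimensionality.

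\begin{lemma}\label{rigid}
Let $(F,\partial)$ be a differential field and $k$ a subfield of its constants. Suppose $v\in E(\partial)^n$ is broad and almost free over $k$, and $\td(v/k)=rn$. Then $\partial v=0$.
\end{lemma}
\begin{proof}
Let $I=\{i:\partial v_i=0\}$, and suppose $|I|<n$. The $y_i$ with $i\notin I$ are non-constant, hence transcendental over $k$, hence pairwise modularly independent. The field $k(v_I)$ consists of constants, so Theorem \ref{AS} gives $\td(v/k(v_I))>r(n-|I|)$. Broadness gives $\td(v_I/k)\ge r|I|$. Adding, we get $\td(v/k)>rn$, a contradiction.
\end{proof}

\subsection{Differentially closed fields}

We use Rado's theorem \cite{Rado} in the following form. If $Z_1,\dots,Z_n$ are finite subsets of a vector space and $\bigcup_{i\in I}Z_i$ spans a space of dimension at least $|I|$ for every $I$, then there are linearly independent $z_1,\dots,z_n$ with $z_i\in Z_i$.

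\begin{proposition}\label{EC}
The $E$-reduct of a differentially closed field $(K,D)$ is a model of $T$.
\end{proposition}
\begin{proof}
Only EC is in question. Let $V$ be as in EC and let $v$ be generic in $V$ over $K$. The relation $E$ is quantifier-free definable in differential fields, and $K$ is existentially closed. So it is enough to extend $D$ to a field containing $K(v)$ in such a way that $v\in E(D)^n$.

\emph{The case $r=1$.} By broadness and Rado's theorem, we can choose $s_i\in\{x_i,y_i\}$ with $\dd s_1,\dots,\dd s_n$ linearly independent in $\Omega_{K(v)/K}$. Let $F=K(v,\bar u,\bar w)$, where $u_i,w_i$ are $2n$ new indeterminates. The exterior product of the forms $\dd y_i-u_i\,\dd x_i$ is a polynomial in $\bar u$, and one of its coefficients is $\pm\dd s_1\wedge\dots\wedge\dd s_n$. So these forms are linearly independent in $F\otimes\Omega_{K(v)/K}$.

The extensions of $D$ to derivations $K(v)\to F$ form an affine space under the dual of $F\otimes\Omega_{K(v)/K}$. Hence one of them satisfies $Dy_i=u_iDx_i$ for all $i$. Extend it to $F$ as follows. If $Dx_i=0$, put $Du_i=Dw_i=0$. Otherwise $y_i$ is non-constant, and we put $Du_i=w_iDx_i$ and $Dw_i=\eta(y_i,u_i,w_i)Dx_i$. In both cases $v_i\in E_j(D)$.

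\emph{The case $r=3$.} Let $F=K(v)$. Among the fields $L$ with $K\subseteq L\subseteq F$ over which $v$ is broad, choose one with $\td(L/K)$ maximal. We claim that $\td(v/L)=3n$. The function $I\mapsto\td(v_I/L)-3|I|$ is non-negative and submodular. So its zeros, which include $\emptyset$, are closed under unions, and there is a largest zero $J$. If $\td(v/L)>3n$, choose $t\in F$ transcendental over $L(v_J)$. Adjoining $t$ to $L$ leaves the function unchanged at its zeros and lowers it by at most $1$ elsewhere. Thus $v$ is broad over $L(t)$, against the choice of $L$. This proves the claim.

By Lemma \ref{linear} there is a linear map $\Lambda:\Der(F/\Q)\to F^{3n}$ whose kernel consists of the $\partial$ with $v\in E(\partial)^n$. Since $v$ is still almost free over $L$, Lemma \ref{rigid} shows that $\Lambda$ is injective on $\Der(F/L)$. This space has dimension $3n$, so $\Lambda$ maps it onto $F^{3n}$. Take any extension $D_0$ of $D$ to $F$, and take $\partial\in\Der(F/L)$ with $\Lambda\partial=\Lambda D_0$. Then $D_0-\partial$ is the required extension.
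\end{proof}

\subsection{Broadness alone is not enough with derivatives}

The following example explains the hypothesis in EC for $r=3$. It is not used in the proof of Theorem \ref{main}.

\begin{example}\label{counter}
Let $M$ be an $E_j'$-field and $t\in M\setminus C$. Define $V\subseteq M^{12}$ by
\[
y_1=y_2,\qquad x_3u_1u_2=1,\qquad u_1u_2s^2=t,\quad\text{where } s=\frac{w_2}{u_2^2}-\frac{w_1}{u_1^2}.
\]
It is parametrised by $u_1,s\in M^\times$ and $x_1,x_2,y_1,w_1,y_3,u_3,w_3\in M$, so it is irreducible of dimension $9$. Its projections to single blocks have dimension $4$, and its projections to pairs of blocks have dimensions $6$, $8$ and $8$. Hence $V$ is broad.

Suppose $v\in V\cap E^3$. As $y_1=y_2$, the blocks $v_1,v_2$ are both constant or both points. In the first case $t\in C$. In the second case A3 gives $u_2=\lambda^2u_1$ and $w_2=\lambda^4w_1+2c\lambda^3u_1$ with $c\in C$. Then $s=2c/(\lambda u_1)$, so $t=4c^2\in C$. Both cases are impossible, and $V\cap E^3=\emptyset$.
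\end{example}

The example applies in particular to differentially closed fields. It does not affect the result for free varieties in \cite[Theorem 3.5]{AEK}.

\section{Infinite dimensionality}\label{sec:id}

The aim of this section is the following form of infinite dimensionality.

\begin{proposition}\label{ID}
Let $M\models T$ be $\aleph_0$-saturated and let $A\le M$ be finitely generated. Then some element of $M$ lies in no null extension of $A$.
\end{proposition}

We need two lemmas. The first is a converse to Lemma \ref{rigid}.

\begin{lemma}\label{derivation}
Let $A\subseteq X$ be f.g.\ $E$-fields with $\delta(X/A)>0$. Then some field $F\supseteq X$ has a derivation $\partial$ which vanishes on $A$ but not on $X$, and for which the relation $E$ of $X$ is contained in $E(\partial)$.
\end{lemma}
\begin{proof}
Let $(v_1,\dots,v_n)$ be a basis of $X$ over $A$, so that $\td(X/A)>rn$. If $r=3$, put $F=X$ and $p_i=v_i$. If $r=1$, take new indeterminates $u_i,w_i$ and put $F=X(\bar u,\bar w)^{\alg}$ and $p_i=(v_i,u_i,w_i)$. In both cases $\dim\Der(F/A)>3n$. By Lemma \ref{linear} there is a non-zero $\partial\in\Der(F/A)$ with $p_i\in E_j'(\partial)$ for all $i$. If $\partial$ vanished on $X$, it would kill each $x_i$, hence each $p_i$, hence $F$. So it does not vanish on $X$.

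Every element of the relation $E$ of $X$ lies in $A$ or is a transform of some $v_i$. Those in $A$ are $\partial$-constant. If $\partial v_i=0$, the transforms of $v_i$ are $\partial$-constant, being algebraic over $C(v_i)$. If $\partial v_i\ne0$, they lie in $E(\partial)$ by Lemma \ref{reduct}.
\end{proof}

The second lemma takes the place of the Zilber--Pink theorems.

\begin{lemma}\label{open}
Let $M$ be an $E$-field and $A=\gen{\bar a}\le M$, with $\bar a$ finite. Suppose $b\in M$ lies in a null extension of $A$. Then there are a number $m$ and a formula $\varphi$ over $\bar a$, true of $b$, such that every solution of $\varphi$ in $M$ lies in a null extension of $A$ of transcendence degree at most $m$ over $A$.
\end{lemma}
\begin{proof}
Let $v=(v_1,\dots,v_n)$ be a basis over $A$ of a null extension containing $b$. Choose a finite tuple $\bar c$ from $C$ such that $k=\Q(\bar a,\bar c)$ satisfies $\td(v,b/k)=\td(v,b/A)=rn$. By Lemma \ref{null}(a), $v$ is broad over $A$, hence over $k$. Therefore $\td(v/k)=rn$ and $b\in k(v)^{\alg}$. Being a basis, $v$ is also almost free over $k$.

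These four properties over $k$ depend only on the quantifier-free type of $(\bar a,\bar c,v,b)$ in the language of rings. By Lemma \ref{rigid}, every realisation $(\bar a',\bar c',v',b')$ of this type in any differential field satisfies
\begin{equation}\label{star}
\partial\bar a'=0\ \wedge\ \partial\bar c'=0\ \wedge\ v'\in E(\partial)^n\quad\longrightarrow\quad\partial v'=0\ \wedge\ \partial b'=0.
\end{equation}
By compactness, a single formula $\theta$ of the type implies \eqref{star} in all differential fields. Put $m=(r+1)n+1$ and
\[
\varphi(z):=\ \exists\bar c'\in C\ \ \exists v'\in E^n\ \ \theta(\bar a,\bar c',v',z).
\]

Clearly $b$ satisfies $\varphi$. Let $b'\in M$ satisfy $\varphi$, with witnesses $\bar c',v'$, and put $X=\gen{Av'b'}$. Then $\td(X/A)\le m$. Suppose $\delta(X/A)>0$, and take $(F,\partial)$ from Lemma \ref{derivation}. The quantifier-free formula $\theta(\bar a,\bar c',v',b')$ holds in $F$, and so does the premise of \eqref{star} for this tuple. Hence $\partial$ kills $v'$ and $b'$, and so vanishes on $X$, a contradiction. Since $A\le M$, we conclude that $\delta(X/A)=0$.
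\end{proof}

\begin{proof}[Proof of Proposition \ref{ID}]
The only null extension of $C$ is $C$ itself, so for $A=C$ the proposition is NT. Otherwise pick $t\in A\setminus C$. Write $A=\gen{\bar a}$, where the finite tuple $\bar a$ contains $t$ and a basis of $A$ over $C$.

Suppose every element of $M$ lies in a null extension of $A$. Then the formulas given by Lemma \ref{open} cover $M$, and by saturation finitely many of them do. So there is an $m$ such that every element of $M$ lies in a null extension of transcendence degree at most $m$ over $A$.

Take $n>m$. The variety $x_1=\dots=x_n=t$ is broad and almost free. By Lemma \ref{SEC} it contains some $v\in E^n$ generic over $\Q(\bar a)$. The $v_i$ are points because $t\notin C$. They are inequivalent and do not lie in $A$, because the $y_i$ are algebraically independent over $\Q(\bar a)$. By Lemma \ref{null}(a), the $rn$ coordinates of $v$ other than the $x_i$ are algebraically independent over $A$, and $B=\gen{Av}$ is a null extension with basis $v$.

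Let $X$ be any null extension of $A$ containing $b=y_1+\dots+y_n$. By Lemma \ref{null}(c), $X\cap B$ is null. Some subtuple $v_I$ is a basis of it over $A$, so $X\cap B=\gen{Av_I}$ by Lemma \ref{null}(b). This field contains $b$ only if $I=\{1,\dots,n\}$. Hence $\td(X/A)\ge rn>m$, contrary to the choice of $m$.
\end{proof}

\section{The complete theory}\label{sec:complete}

\begin{proposition}\label{rich}
Every $\aleph_0$-saturated model $M$ of $T$ is rich.
\end{proposition}
\begin{proof}
Let $A\le M$ and $A\le B$, with $B\ne A$ finitely generated. By induction on $\td(B/A)$, it suffices to find some $X$ with $A\subsetneq X\le B$ that embeds strongly into $M$ over $A$.

\emph{Case 1: $A$ has no proper null extension in $B$.} Choose $b\in B\setminus A$. By Proposition \ref{ID}, choose $b'\in M$ lying in no null extension of $A$. Put $X=\gen{Ab}$ and $X'=\gen{Ab'}$. Every f.g.\ $Y$ with $X\subseteq Y\subseteq B$ has $\delta(Y/A)\ge1$, while $\td(X/A)=1$. So $\delta(X/A)=1$, all points of $X$ lie in $A$, and $X\le B$. The same holds for $X'$ in $M$. Any field isomorphism $X\to X'$ over $A$ is therefore as required.

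\emph{Case 2: $A$ has a proper null extension $X$ in $B$.} Let $v=(v_1,\dots,v_n)$ be a basis of $X$ over $A$ and let $V$ be its locus over $A$. By Lemma \ref{null}, $X=\gen{Av}\le B$ and $V$ is broad of dimension $rn$. It is also almost free.

Choose a finite tuple $\bar a$ from $A$ which contains a basis of $A$ over $C$ and over which $V$ is defined. Choose a subfield $k_0\subseteq C$, finitely generated over $\Q$, with $\td(\bar a/k_0)=\td(\bar a/C)$. Then $k=k_0(\bar a)$ is algebraically independent from $C$ over $k_0$. By Lemma \ref{SEC} there is $v'\in E^n$ in $M$ satisfying exactly the same polynomial equations over $k$ as $v$.

Let $I$ be the set of $i$ for which $v_i'$ is constant. The other $v_i'$ are points. They are inequivalent to each other and to the basis of $A$, because modular relations are polynomial equations over $\Q$ and that basis lies in $k$. So Lemma \ref{null}(a) gives $\td(v'/A)\ge r(n-|I|)$. If $I\neq\emptyset$, then the choice of $k_0$ and AS in $B$ give
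\[
\td(v'_I/k)=\td(v'_I/k_0)=\td(v_I/k_0)\ge\td(v_I/C)>r|I|.
\]
As $k(v_I')\subseteq A$, this leads to the contradiction
\[
rn=\td(v'/k)\ge\td(v_I'/k)+\td(v'/A)>rn.
\]

Hence $I=\emptyset$ and $\td(v'/A)=rn$, so $v'$ is generic in $V$ over $A$. By Lemma \ref{null}, $X'=\gen{Av'}$ has basis $v'$ over $A$ and is strong in $M$. The map $v\mapsto v'$ extends to a field isomorphism $X\to X'$ over $A$. It sends a basis to a basis, so it is an isomorphism of $E$-fields.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Proposition \ref{EC} together with Lemma \ref{SEC}.

For (2), take two countable models of $T$ and pass to their ultrapowers by a non-principal ultrafilter on $\mathbb N$. These are $\aleph_0$-saturated, hence rich. Their constant fields are algebraically closed of cardinality $2^{\aleph_0}$, so we may identify them. By Lemma \ref{bf} the ultrapowers, and therefore the two models, are elementarily equivalent.

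For (3), the reduct $\mathcal K_E$ is countable and saturated, and is a model of $T$ by (1). So it is rich. A countable $E$-field $B$ with the same constants is the union of a chain $C=B_0\subseteq B_1\subseteq\cdots$ of f.g.\ strong substructures. Richness gives compatible strong embeddings of the $B_i$ into $\mathcal K_E$. Their union is a strong embedding of $B$, because a f.g.\ substructure meets the image of $B$ inside the image of some $B_i$. Thus $\mathcal K_E$ is a strong Fra\"iss\'e limit, and by Lemma \ref{bf} it is the only one up to isomorphism.
\end{proof}

\begin{remark}
The strong amalgamation property, which is the starting point in \cite{Asl}, is now a consequence. Given f.g.\ $A\le B_1,B_2$ with the same constants as $U$, embed $A$ strongly into $U$, and then embed $B_1$ and $B_2$ strongly over $A$. The images generate an amalgam. Also, every countable $E$-field with these constants embeds into $U$, and so satisfies the uniform version of AS. It therefore makes no difference to $U$ whether one starts from $E$-fields or, as in \cite{Asl}, from models of $T^0$.
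\end{remark}

\end{document}
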